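\documentclass{elsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bm}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\vxi}{\bm{\xi}}
\newcommand{\veta}{\bm{\eta}}
\newcommand{\vn}{\bm{n}}

\begin{document}

\begin{frontmatter}

\title{Rydberg gates without dipole blockade,\\
insensitive to atomic motion to any order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

A phase gate driven directly by the interaction of two Rydberg atoms is limited
by the ratio $\epsilon$ of their position spread to their distance. We show
that existing kick and echo protocols leave a thermal error of order at least
$\epsilon^4$, and we construct protocols with error $O(\epsilon^{2N+2})$ for
every $N$. The interaction is divided into kicks of a single sign, between
which the trap reorients the three-dimensional wave packet. The total
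interaction time is that of the uncorrected gate, whatever the order. We give a
necessary and sufficient condition on the potential, which both dipolar and van
der Waals forces satisfy. In the dipolar case the sequences are explicit, and
the error is bounded for any motional state without truncating the potential.
In a static trap, an error $O(\epsilon^8)$ is obtained in any prescribed gate
time.

\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

A quantum processor needs an entangling operation that is quick and that leaves
no record of the logical state in other degrees of freedom. For neutral atoms
the usual choice is the controlled-phase gate
\be \label{eq:truth}
|gg\rangle\to\ex^{\ii\phi}|gg\rangle \ , \quad
|ge\rangle\to|ge\rangle \ , \quad
|eg\rangle\to|eg\rangle \ , \quad
|ee\rangle\to|ee\rangle \ ,
\ee
with $\phi=\pi$, obtained by coupling the logical state $|g\rangle$ to a
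Rydberg level \cite{jaksch}. One may use the interaction $V$ to block double
excitation. Alternatively, one may excite both atoms and let the phase
accumulate in a time $\hbar\phi/|V|$, which can be as short as nanoseconds
\cite{chew}.

The second method exposes the atoms to very little spontaneous decay, but its
phase depends on their positions. If $\sigma$ is the spread of the relative
coordinate and $R$ the mean distance, the error is of order $\epsilon^2$, with
$\epsilon=\sigma/R$. A remedy should therefore be judged by two numbers: the
power of $\epsilon$ that it leaves, and the interaction time that it requires.

Cozzini, Calarco, Recati and Zoller \cite{cozzini}, adapting an ion-trap method
\cite{garcia}, divided the interaction into three kicks of alternating sign.
Their gate takes a fraction of the trap period, and it is independent of the
motional state in one dimension once the potential is linearized. Recently
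Magro, Adamczyk and de L\'es\'eleuc \cite{magro} analyzed in detail an echo of
two equal kicks half a period apart, which removes the linear term with no
additional interaction time. In both schemes the curvature of the potential and
the transverse motion remain uncorrected. Composite and optimized pulses on the
internal states also protect against variations of $V$, but they lengthen the
time spent in the interacting levels \cite{jones,cole}.

Related ideas have been developed for polar molecules, whose interaction is so
weak that it is averaged over many trap periods. There, special geometries
suppress the quadratic thermal shift along one axis \cite{ni,you} or along
several \cite{yu}, and moving the molecules between symmetric positions
refocuses static offsets of the traps \cite{you,yu}. To our knowledge, no
existing protocol removes the motional error to arbitrary order at a fixed
interaction time.

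In this paper we give such a protocol. We keep the ideal excitation pulses and
harmonic wells of Ref.~\cite{cozzini}, but treat the full potential in three
dimensions. Our main result is that, for every $N$, a finite sequence of kicks
separated by changes of the trap curvature has infidelity
\be \label{eq:main}
1-F=O(\epsilon^{2N+2}) \ , \qquad
\text{with total interaction time } \hbar\phi/|V| \ .
\ee
This holds for dipolar and for van der Waals forces, at any temperature. The
echo is the case $N=1$. For dipoles, four, eight and twelve equal kicks give
$\epsilon^6$, $\epsilon^8$ and $\epsilon^{12}$. As $N$ grows, our error bound
falls exponentially to the probability of a displacement comparable with $R$.

The price is a time-dependent trap and a longer sequence, almost all of which
is spent in the ground-state manifold. We therefore also consider static traps,
where the only control is the switching of the interaction, as in
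Ref.~\cite{cozzini}. If a trap axis lies along the line joining the atoms, we
prove that no sequence of bounded pulse area improves on $\epsilon^4$ at
nonzero temperature. With suitably tilted axes we obtain $\epsilon^8$ in any
prescribed gate time.

Section~\ref{sec:scheme} presents the control scheme for a general potential.
Section~\ref{sec:physical} gives explicit sequences for Rydberg atoms and
discusses the idealizations made. The fidelity is evaluated in
Sec.~\ref{sec:fidelity}, and Sec.~\ref{sec:conclusions} concludes.

\section{Control scheme}
\label{sec:scheme}

Consider two atoms of equal mass in harmonic wells with the same curvature. The
centre of mass then separates and plays no role. We write the relative position
as $R\vn+\vxi$, with $|\vn|=1$, and set $\veta=\vxi/R$. After removing
single-qubit phases, the Hamiltonian is
\be \label{eq:H}
H=\frac{\bm{p}^2}{2\mu}+\frac{\mu}{2}\,\vxi\cdot K(t)\vxi
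-\hbar f(t)\,v(\veta)\,|gg\rangle\langle gg| \ , \qquad
v(\veta)=\frac{V(R\vn+\vxi)}{V(R\vn)} \ .
\ee
Here $\mu$ is the reduced mass and $K(t)$ is a positive matrix. The function
$f(t)$ equals $-V(R\vn)/\hbar$ while the atoms are excited, and vanishes
otherwise.

A short excitation, or kick, of area $\phi_j=\int f\,\mathrm{d}t$ acts on the
$|gg\rangle$ component as $\exp[\ii\phi_jv(\veta)]$. The total area
$A=\int|f|\,\mathrm{d}t$ measures the interaction time in units of
$\hbar/|V(R\vn)|$. We write the formulas for an attractive potential. For a
repulsive one all phases change sign, which is immaterial for $\phi=\pi$.

Power-law potentials do not apply at very short distance, so we take $v$ to be
a bounded function, analytic near the origin. Let $v_k$ be its Taylor term of
degree $k$, with $v_0=1$. For each $m$ there is then a constant $C_m$ such that
\be \label{eq:taylor}
\Big|v(\veta)-\sum_{k=0}^m v_k(\veta)\Big|\leq C_m|\veta|^{m+1}
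\qquad\text{for all }\veta \ .
\ee
The initial motional state is $\rho$, and $\sigma$ is the largest
root-mean-square value of a component of $\vxi$. The symbol $O(\epsilon^k)$
refers to $R\to\infty$ with $v$, $K$ and $\rho$ fixed, where $\rho$ has finite
moments of all orders.

We denote by $U$ the propagator of the $|gg\rangle$ component in the
interaction picture of the trap. The other three components do not evolve in
this picture, so the goal is $U=\ex^{\ii\phi}$. Deviations are measured by
$\|B\|_\rho=[\mathrm{Tr}(\rho B^\dagger B)]^{1/2}$. We shall see in
Sec.~\ref{sec:fidelity} that the infidelity is
$\|U-\ex^{\ii\phi}\|_\rho^2/4$.

Between kicks we use three kinds of step, each of duration $\pi/\omega$.
\begin{itemize}
\item[(a)] An isotropic trap of frequency $\omega$ sends $\vxi\to-\vxi$.
\item[(b)] If the frequency is doubled along a unit vector $\bm{u}$, that
component completes a full oscillation while the other two are inverted. This
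gives $\vxi\to\mathcal{R}_{\bm{u}}\vxi$, where
$\mathcal{R}_{\bm{u}}=2\bm{u}\bm{u}^T-1$ is the rotation by $\pi$ about
$\bm{u}$.
\item[(c)] Along a given axis, a quarter period at frequency $\omega(1+s)/2$
followed by a quarter period at frequency $\omega(1+s)/(2s)$ multiplies the
coordinate by $-s$. This is the familiar squeezing by frequency jumps
\cite{janszky}. Applied along three orthogonal axes, it gives $\vxi\to-S\vxi$
for any positive symmetric matrix $S$.
\end{itemize}
These are exact solutions of the Heisenberg equations, and none of them mixes
momentum into position. Every proper rotation is a product of two rotations by
$\pi$. By the polar decomposition, any invertible matrix is thus realized in at
most four steps.

We can therefore arrange that $\vxi(t_j)=G_j\vxi$ at the kick times
$t_1,\dots,t_M$, for any invertible matrices $G_j$. Further steps undo $G_M$ at
the end. Let the areas be $\phi w_j$, with $w_j>0$ and $\sum_jw_j=1$, so that
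$A=\phi$. All the kicks are functions of the same position operator and
commute. Hence, exactly,
\be \label{eq:U}
U=\ex^{\ii\phi}\,\ex^{\ii\phi\,\Xi(\veta)} \ , \qquad
\Xi(\veta)=\sum_{j=1}^Mw_j\,v(G_j\veta)-1 \ .
\ee
We say that the sequence has order $N$ if
\be \label{eq:order}
\sum_{j=1}^Mw_j\,v_k(G_j\veta)\equiv0 \qquad (k=1,\dots,N) \ .
\ee
By Eq.~(\ref{eq:taylor}), $|\Xi|$ is then bounded by a constant times
$|\veta|^{N+1}$, so that $\|U-\ex^{\ii\phi}\|_\rho=O(\epsilon^{N+1})$. This is
Eq.~(\ref{eq:main}). The weights and matrices depend neither on $R$ nor on the
state. In particular, the gain in the exponent does not come from compressing
the wave packet more and more as $\epsilon$ decreases.

It remains to decide when Eq.~(\ref{eq:order}) can be solved with positive
weights. \emph{A sequence of order $N$ exists if and only if each of
$v_1,\dots,v_N$ either takes both signs or vanishes identically. In that case
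$\binom{N+3}{3}$ kicks suffice.}

The condition is necessary, because a nonzero polynomial of one sign keeps
these properties under invertible substitutions and positive sums.

To prove sufficiency, let $E$ be the direct sum of the spaces of homogeneous
polynomials of degree $k$, over those $1\leq k\leq N$ for which $v_k\neq0$.
Associate with each matrix $G$ the point $\Gamma(G)=(v_k\circ G)_k$ of $E$.
Equation~(\ref{eq:order}) says that the origin lies in the convex hull of the
points $\Gamma(G)$ with $G$ invertible. Suppose that it does not. Since $E$ is
finite dimensional, there is a nonzero linear functional $\ell=(\ell_k)_k$ with
\be \label{eq:sep}
\sum_k\ell_k(v_k\circ G)\geq0
\ee
for all invertible $G$, and by continuity for all $G$. Let $k$ be the lowest
degree with $\ell_k\neq0$. Insert the rank-one matrix $G=s\,\bm{y}\bm{a}^T$,
divide by $s^k$ and let $s\to0^+$. This gives
\be
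v_k(\bm{y})\;\ell_k\big[(\bm{a}\cdot\veta)^k\big]\geq0
\qquad\text{for all }\bm{y},\bm{a} \ .
\ee
As $v_k$ takes both signs, $\ell_k$ vanishes on every power
$(\bm{a}\cdot\veta)^k$. Differentiating $k$ times with respect to $\bm{a}$
shows that it vanishes on every monomial of degree $k$, a contradiction. The
origin is therefore in the convex hull. By Carath\'eodory's theorem it is a
convex combination of at most $\dim E+1\leq\binom{N+3}{3}$ of the points, which
completes the proof.

In one dimension the curvature term is a multiple of $x^2$ and has a definite
sign, so that the construction stops at the echo. It is the transverse motion
that makes the higher orders accessible.

\section{Physical implementation}
\label{sec:physical}

We now apply the scheme to the two standard Rydberg interactions. We then treat
traps that cannot be modulated, and finally examine the assumptions of the
model.

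\subsection{The dipole-dipole interaction}
\label{subsec:dip}

Take both dipoles along $\vn$, which is the attractive configuration of
Ref.~\cite{cozzini} and the strongest one at given $R$. Then
$V(\bm{r})=-C(\vn\cdot\nabla)^2r^{-1}$ with $C>0$, and $V(R\vn)=-2C/R^3$. We
assume this form for $r\geq(1-\kappa)R$, with some $0<\kappa<1$. On a function
of $R\vn+\vxi$ the operator $\vn\cdot\nabla$ acts as $\partial/\partial R$.
Differentiating twice the Legendre expansion of $|R\vn+\vxi|^{-1}$, we find for
$|\veta|\leq\kappa$
\be \label{eq:legendre}
v(\veta)=\sum_{l\geq0}(-1)^l\,b_l\,|\veta|^lP_l(\vn\cdot\hat{\veta}) \ , \qquad
b_l=\frac{(l+1)(l+2)}{2} \ ,
\ee
where $\hat{\veta}=\veta/|\veta|$. Every term with $l\geq1$ averages to zero
over directions. This is the mean value property of the harmonic function $V$,
and it allows us to dispense with squeezing altogether.

For orthogonal $G_j$, the function $v(G_j\veta)$ is given by
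Eq.~(\ref{eq:legendre}) with $\vn$ replaced by $\vn_j=G_j^T\vn$. Suppose that
the points $\vn_j$ and weights $w_j$ reproduce the spherical average of every
polynomial of degree at most $N$. Such a set is a weighted spherical $N$-design
\cite{delsarte}. The terms $1\leq l\leq N$ then cancel, and
\be \label{eq:Xi}
\Xi(\veta)=\sum_{l>N}(-1)^l\,b_l\,|\veta|^l
\sum_jw_jP_l(\vn_j\cdot\hat{\veta}) \ .
\ee
Removing spherical harmonics by reorientation is a classic device of
solid-state magnetic resonance \cite{bax,samoson}. Here it is applied to the
displacement $\vxi$ alone, so that the coupling itself survives at full
strength.

An antipodal pair, the tetrahedron, the cube and the icosahedron, with equal
weights, are designs with $N=1,2,3$ and $5$. For general $N$ one can take
$\lceil(N+1)/2\rceil$ Gauss--Legendre nodes for the cosine of the polar angle,
each with $N+1$ equally spaced azimuths. The azimuthal sum removes the
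harmonics with $0<|m|\leq N$, and the Gauss rule, whose weights are positive,
integrates the remaining ones exactly. Thus $M\leq(N+1)(N+2)/2$ kicks are
enough.

A single step of type (b) is needed between two kicks. Orient the design so
that $\vn_1=\vn$, and take $G_1=1$. Given $G_j$, let $\bm{m}$ be the unit
bisector of $\vn_j$ and $\vn_{j+1}$, or any perpendicular unit vector if they
are opposite. The step with $\bm{u}=G_j\bm{m}$ gives
$G_{j+1}=\mathcal{R}_{\bm{u}}G_j=G_j\mathcal{R}_{\bm{m}}$, whence
$G_{j+1}^T\vn=\mathcal{R}_{\bm{m}}\vn_j=\vn_{j+1}$. The time from the first to
the last kick is
\be \label{eq:tau}
\tau=(M-1)\pi/\omega \ .
\ee
Since Eq.~(\ref{eq:U}) is an operator identity, $\omega$ need not be the
frequency at which the atoms were stored. A step lasts $5\,\mu$s for the value
$\omega=2\pi\times100$~kHz of Ref.~\cite{cozzini}. It lasts $1\,\mu$s if
$2\omega=2\pi\times1$~MHz, the lattice frequency envisaged in
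Ref.~\cite{magro}.

The first two new cases require only changes of intensity in a cubic optical
lattice. Place the atoms on a body diagonal, $\vn=(1,1,1)/\sqrt3$. Let $X$ and
$Y$ denote half a period with the first or the second standing wave four times
deeper, and let $I$ denote an ordinary half period. The sequences of steps
\be \label{eq:lattice}
X,\,Y,\,X \qquad\text{and}\qquad X,\,Y,\,X,\,I,\,X,\,Y,\,X \ ,
\ee
with equal kicks at both ends and between consecutive steps, take $\vn_j$
through the vertices of a tetrahedron and of a cube. They have order 2 and 3,
respectively.

One can also turn the pair instead of the wave packet, in the spirit of the
geometric echo of Refs.~\cite{you,yu}. Let $K$ be constant, with commensurate
frequencies. If the trap centres are separated by
$\bm{R}(t)+K^{-1}\ddot{\bm{R}}(t)$, the deviation $\vxi=\bm{r}-\bm{R}(t)$ obeys
the equations of the static trap \cite{torrontegui}. We apply the kicks at
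multiples of the common period, with $\bm{R}(t_j)=R\vn_j$ and the dipoles along
$\vn_j$, and obtain Eqs.~(\ref{eq:U}) and (\ref{eq:Xi}) again. This version is
slower. On the other hand, a constant misplacement of the traps can now be
absorbed in $\vxi$, and it is cancelled to the same order $N$.

\subsection{The van der Waals interaction}
\label{subsec:vdw}

For an isotropic potential $V\propto r^{-\nu}$, with $\nu>0$, the Taylor terms
are $v_k=(-|\veta|)^k\,C_k^{(\nu/2)}(\vn\cdot\hat{\veta})$. For $k\geq1$ the
Gegenbauer polynomial $C_k^{(\nu/2)}(c)$ is orthogonal to the constants with
the positive weight $(1-c^2)^{(\nu-1)/2}$, and so it changes sign on $(-1,1)$.
The criterion of Sec.~\ref{sec:scheme} therefore gives sequences of every
order, in particular for $\nu=6$.

Order 3 is easily made explicit. With $\eta_\parallel=\vn\cdot\veta$ and
$\eta_\perp^2=|\veta|^2-\eta_\parallel^2$, one has
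$v_2=21\eta_\parallel^2-3\eta_\perp^2$. Let $S$ have eigenvalue $s$ along $\vn$
and $s\sqrt{7/2}$ in the transverse plane. Then
\be
v_2(S\veta)=21s^2\,|\veta|^2P_2(\vn\cdot\hat{\veta}) \ .
\ee
Take $G_j=SO_j$ with equal weights, where the $O_j$ are the eight orthogonal
matrices of the cube sequence. The quadratic term cancels as before. The odd
terms cancel because the $O_j$ come in opposite pairs. If $S$ is chosen to
preserve volume, its eigenvalues are about $0.66$ and $1.23$. This mild
deformation turns the $\epsilon^4$ error of the echo into $\epsilon^8$.

\subsection{Static traps}
\label{subsec:static}

For constant $K$ and arbitrary kick times, the kicks no longer commute. We
first establish that $U$ can be expanded in $\epsilon$ with a controlled
remainder.

Let $\Theta=\int f\,\mathrm{d}t$. The operator $\ex^{-\ii\Theta}U$ is the final
value of the solution of $\dot W=\ii f\,[v(\veta(t))-1]W$, where a kick is
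treated as a pulse during which $\veta(t)$ is frozen. Define $D_0=1$ and
\be
\dot D_k=\ii f\sum_{l=1}^kv_l(\veta(t))\,D_{k-l} \ , \qquad D_k(0)=0
\quad(k\geq1) \ .
\ee
Each $D_k$ is $R^{-k}$ times a polynomial in $\vxi$ and $\bm{p}$, whose
coefficients are bounded in terms of $A$. The sum $\sum_{k\leq m}D_k$ satisfies
the equation for $W$ up to the residual
\be
-\ii f\sum_{k\leq m}\Big[v(\veta(t))-\sum_{l=0}^{m-k}v_l(\veta(t))\Big]D_k \ .
\ee
By Eq.~(\ref{eq:taylor}), its norm is at most $|f|\,O(\epsilon^{m+1})$. Since
the exact propagator is unitary, Duhamel's formula gives
\be \label{eq:dyson}
\Big\|\ex^{-\ii\Theta}U-\sum_{k\leq m}D_k\Big\|_\rho=O(\epsilon^{m+1}) \ ,
\ee
uniformly over all sequences of bounded area.

Return now to the dipolar potential, and let $\vn=(1,1,1)/\sqrt3$ in the
principal axes of the trap. Equation~(\ref{eq:legendre}) gives
\be \label{eq:magic}
v_1=-\sqrt3\,(\eta_1+\eta_2+\eta_3) \ , \qquad
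v_2=6\,(\eta_1\eta_2+\eta_2\eta_3+\eta_3\eta_1) \ .
\ee
The absence of squares in $v_2$ is the property sought in the magic geometries
of Refs.~\cite{you,yu}. There the remaining terms are averaged over many
oscillations, whereas we have to cancel them in a finite time.

The operators $v_k(\veta(t))$ with $k=1,2,3$ oscillate at the frequencies
$\omega_a$, $|\omega_a\pm\omega_b|$ with $a\neq b$, and
$|\omega_a\pm\omega_b\pm\omega_c|$ with arbitrary $a,b,c$. These form a set
$\Lambda$ of at most 28 numbers. We assume that none is zero, as is generically
the case. Choose any spacing $0<\theta<\pi/\max\Lambda$, and apply kicks of
area $\phi_j=\phi w_j$ at the times $t_j=j\theta$, where
\be \label{eq:filter}
\sum_{j\geq0}w_jz^j=\prod_{\lambda\in\Lambda}
\frac{z^2-2z\cos\lambda\theta+1}{2-2\cos\lambda\theta} \ .
\ee
Some weights are now negative. Such kicks can be made from the repulsive
configuration of Ref.~\cite{cozzini}: since $\nabla^2r^{-1}=0$, the potentials
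for dipoles along two orthogonal directions transverse to $\vn$ add up to
exactly $-V$.

Write $v_k^j=v_k(\veta(t_j))$. The polynomial (\ref{eq:filter}) equals 1 at
$z=1$ and vanishes at $z=\ex^{\pm\ii\lambda\theta}$. Hence $\Theta=\phi$, and
$\sum_j\phi_jv_k^j=0$ for $k=1,2,3$. Through third order in $\epsilon$, the
Baker--Campbell--Hausdorff series for $\ex^{-\ii\phi}U$ is then left with the
exponent
\be \label{eq:bch}
-\frac12\sum_{j>k}\phi_j\phi_k
\big([v_1^j,v_1^k]+[v_1^j,v_2^k]+[v_2^j,v_1^k]\big)=\ii(c+L) \ ,
\ee
because double commutators of three linear operators vanish. Here $c$ is a real
number of order $\epsilon^2$, and $L$ is a Hermitian linear form in $\vxi$ and
$\bm{p}$, of order $\epsilon^3$.

Both are removed by adding to the areas real corrections $\delta_j$ such that
\be
\sum_j\delta_j=-c \ , \qquad \sum_j\delta_jv_1^j=-L \ .
\ee
Since $v_1$ contains all three coordinates, these equations prescribe the
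values of $\sum_j\delta_jz^j$ at the seven distinct points $1$ and
$\ex^{\pm\ii\omega_a\theta}$, with conjugate values at conjugate points.
Interpolation gives a real solution $\delta_j=O(\epsilon^2)$ on the first seven
kicks. All its other effects are of order $\epsilon^4$.
Equation~(\ref{eq:dyson}) with $m=3$ now yields
\be \label{eq:static}
\|U-\ex^{\ii\phi}\|_\rho=O(\epsilon^4) \ ,
\ee
that is, an infidelity $O(\epsilon^8)$. The gate time is at most $56\,\theta$
and can be chosen as short as we wish. The area obeys
$A\leq\phi\prod_\lambda\sin^{-2}(\lambda\theta/2)+O(\epsilon^2)$. It stays
bounded as $R\to\infty$, but it grows rapidly as $\theta\to0$. For very short
gates Eq.~(\ref{eq:static}) is thus a statement about scaling, not a practical
recipe.

A slower sequence avoids this cost. Let the trap frequencies be
$(1,3,5)\,\omega_0$ or $(1,5,7)\,\omega_0$, and apply ten equal kicks with
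$\theta=\pi/(5\omega_0)$. The frequencies of $v_2$ are even multiples of
$\omega_0$, but not multiples of $10\,\omega_0$. So $v_2$ already cancels over
the first five kicks. Through third order their product is
$\exp[\ii(\Theta/2+c'+B)]$, where $c'=O(\epsilon^2)$ is a number and $B$ is odd
in $(\vxi,\bm{p})$. Because $\vxi(t+5\theta)=-\vxi(t)$, the last five kicks
give the same expression with $B\to-B$. Choosing the common area so that
$\Theta+2c'=\phi$, we obtain Eq.~(\ref{eq:static}) with $A=\phi+O(\epsilon^2)$,
in nine tenths of the longest trap period.

\subsection{Validity of the model}
\label{subsec:validity}

The effect of a finite kick duration on the sequences of
Subsec.~\ref{subsec:dip} can be bounded as follows. Suppose that the $j$-th
pulse lies within a time $\Delta t\leq1/\omega$ of $t_j$, which also covers
errors in its timing. Suppose further that $v$ is smooth, with
$|\nabla v|\leq c_1$ and $|\nabla^2v|\leq c_2$. Let $U_0(t)$ be the evolution
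obtained by freezing $\veta(t)$ at $\veta(t_j)$ during that pulse. Its final
value is the operator (\ref{eq:U}). Under the trap evolution,
\be
\frac{\mathrm{d}}{\mathrm{d}s}\,v(\veta(s))=
\frac{1}{\mu R}\Big[\nabla v\cdot\bm{p}(s)-\frac{\ii\hbar}{2R}\nabla^2v\Big] \ .
\ee
Integrating from $t_j$ to $t$ and using Duhamel's formula, we get
\be \label{eq:finite}
\|U-U_0\|_\rho\leq\frac{\phi\,\Delta t}{\mu R}
\Big(c_1p_*+\frac{\hbar c_2}{2R}\Big) \ ,
\ee
where $p_*$ is the largest root-mean-square value of $\bm{p}(s)$ in the states
$U_0(t)\rho U_0^\dagger(t)$, for $|s-t_j|\leq\Delta t$.

Now $U_0(t)$ shifts the momentum by at most $\hbar\phi c_1/R$, and $\bm{p}(s)$
is a combination of $\bm{p}$ and $\mu\omega\vxi$ with bounded coefficients. For
a thermal state at frequency $\omega$, the right-hand side of
Eq.~(\ref{eq:finite}) is therefore $O(\epsilon\,\omega\Delta t)$, uniformly in
$M$. For nanosecond pulses in a $100$~kHz trap, $\omega\Delta t$ is below
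$10^{-3}$. Moreover, the pulses get shorter as the fixed area is shared among
more of them.

We have assumed ideal and recoil-free transfer to the Rydberg level, and we
have neglected the change of the trap during the kicks. Errors of this kind can
accumulate with the number of pulses. Steps (a)--(c) also rely on harmonic
wells with accurately set frequencies, and they do not correct a misplacement
of the wells. In an experiment these effects will determine the highest useful
order. A variant that tolerates any anharmonicity is given in
Subsec.~\ref{subsec:anharmonic}.

\section{Fidelity analysis}
\label{sec:fidelity}

We use the same fidelity $F$ as Ref.~\cite{cozzini}: the overlap with the ideal
output of the gate (\ref{eq:truth}), traced over the motion and minimized over
the logical input. If the input has population $q$ in $|gg\rangle$, this
overlap is
\be
\big\|1-q+q\,\ex^{-\ii\phi}U\big\|_\rho^2=
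1-2q(1-q)\big[1-\mathrm{Re}\langle\ex^{-\ii\phi}U\rangle\big] \ ,
\ee
where brackets denote the average in $\rho$. The minimum is at $q=1/2$, so that
\be \label{eq:fid}
1-F=\frac{1-\mathrm{Re}\langle\ex^{-\ii\phi}U\rangle}{2}
=\frac14\,\|U-\ex^{\ii\phi}\|_\rho^2 \ .
\ee
The average infidelity used in Ref.~\cite{magro} is $3/5$ of this quantity.

\subsection{Fidelity for arbitrary motional states}
\label{subsec:arbitrary}

For the sequences of Sec.~\ref{sec:scheme}, Eqs.~(\ref{eq:U}) and
(\ref{eq:fid}) give
\be \label{eq:exact}
1-F=\big\langle\sin^2[\phi\,\Xi(\veta)/2]\big\rangle \ .
\ee
Only the initial distribution of positions enters.

Consider a dipolar sequence built on an $N$-design. We have $|P_l|\leq1$,
$b_{l+k}\leq b_lb_k$ and $\sum_kb_kx^k=(1-x)^{-3}$. For $|\veta|\leq\kappa$,
Eq.~(\ref{eq:Xi}) therefore implies
$|\Xi|\leq b_{N+1}|\veta|^{N+1}(1-\kappa)^{-3}$. Let $\mathcal{P}_\kappa$ be
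the probability that $|\veta|>\kappa$, and let $\langle\cdots\rangle_\kappa$
denote the contribution of $|\veta|\leq\kappa$ to an average. Using
$\sin^2y\leq\min(y^2,1)$, we obtain for every state $\rho$
\be \label{eq:bound}
1-F\leq\frac{\phi^2(N+2)^2(N+3)^2}{16\,(1-\kappa)^6}\,
\big\langle|\veta|^{2N+2}\big\rangle_\kappa+\mathcal{P}_\kappa \ .
\ee
This bound involves no expansion in $\epsilon$, and it does not depend on the
potential at short distance. Since
$\langle|\veta|^{2N+2}\rangle_\kappa\leq\kappa^{2N+2}$, the first term tends to
zero exponentially in $N$, at fixed distance, temperature and interaction time.

\subsection{Finite temperature}
\label{subsec:temperature}

In a thermal state of an isotropic trap, $\vxi$ is Gaussian with
$\sigma^2=(\bar n+1/2)\,a_{\mathrm{ho}}^2$. Here $\bar n$ is the mean
occupation of each mode and $a_{\mathrm{ho}}=\sqrt{\hbar/\mu\omega}$. The
Chernoff bound for a $\chi^2$ variable with three degrees of freedom reads
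\be
\mathcal{P}_\kappa\leq(y/3)^{3/2}\,\ex^{(3-y)/2} \ , \qquad
y=\kappa^2/\epsilon^2\geq3 \ .
\ee
The last term of Eq.~(\ref{eq:bound}) is thus smaller than any power of
$\epsilon$.

The leading error comes from the term $l=N+1$ of Eq.~(\ref{eq:Xi}). The radial
average is $\langle|\veta|^{2l}\rangle=(2l+1)!!\,\epsilon^{2l}$. The angular
average of $P_l(\vn_j\cdot\hat{\veta})P_l(\vn_k\cdot\hat{\veta})$ is
$P_l(\vn_j\cdot\vn_k)/(2l+1)$, and different values of $l$ are orthogonal.
Hence
\be \label{eq:leading}
1-F=\frac{\phi^2}{4}\,b_l^2\,(2l-1)!!\;s_l\,\epsilon^{2l}+O(\epsilon^{2l+2}) \ ,
\qquad s_l=\sum_{j,k}w_jw_kP_l(\vn_j\cdot\vn_k) \ .
\ee
For example, the tetrahedron has $s_3=[1+3P_3(-1/3)]/4=5/9$.

Table~\ref{tab:1} evaluates this formula at $R=20\,a_{\mathrm{ho}}$. At the
same distance, Ref.~\cite{cozzini} reports ground-state errors of
$4.0\times10^{-2}$ and $4.8\times10^{-3}$. Those values refer to a
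one-dimensional model and to shorter gates, of about $0.1$ and $0.2$ trap
periods.

\begin{table}[t]
\centering
\begin{tabular}{|l||c|c|c|c|c|}
\hline
sequence & $M$ & $s_{N+1}$ & scaling & $\bar n=0$ & $\bar n=3$ \\
\hline\hline
single kick & 1 & $1$ & $\epsilon^2$ & $2.8\times10^{-2}$ & $1.9\times10^{-1}$ \\
echo & 2 & $1$ & $\epsilon^4$ & $4.2\times10^{-4}$ & $2.0\times10^{-2}$ \\
\hline
tetrahedron & 4 & $5/9$ & $\epsilon^6$ & $4.0\times10^{-6}$ & $1.4\times10^{-3}$ \\
cube & 8 & $7/27$ & $\epsilon^8$ & $3.7\times10^{-8}$ & $8.9\times10^{-5}$ \\
icosahedron & 12 & $11/25$ & $\epsilon^{12}$ & $3.4\times10^{-11}$ & $4.0\times10^{-6}$ \\
\hline
\end{tabular}
\caption{\label{tab:1}%
Leading term (\ref{eq:leading}) of the motional infidelity for the dipolar
interaction, with $\phi=\pi$ and $R=20\,a_{\mathrm{ho}}$, so that
$\epsilon^2=(2\bar n+1)/800$. All five sequences have the same interaction
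time.}
\end{table}

We now show that these exponents cannot be reached by adding pulses to the
earlier schemes. Let the trap be static, with a principal axis along $\vn$, and
let $\rho$ be thermal. From here on $\bar n>0$ and $a_{\mathrm{ho}}$ refer to
the mode along $\vn$. Suppose that $v(x\vn)=(1+x)^{-\nu}$ near $x=0$. The
pulses may have any number, shape, sign and timing, and may depend on $R$,
provided that $A$ stays bounded. They may also alternate among a fixed finite
set of such functions $v$, as happens when the dipoles are reoriented. This
class contains the protocol of Ref.~\cite{cozzini} at fixed gate time, and the
echo of Ref.~\cite{magro}.

Equation~(\ref{eq:dyson}) with $m=2$ gives
\be
\ex^{-\ii\Theta}(U-\ex^{\ii\phi})=1-\ex^{-\ii\vartheta}
+\ii L+\ii Q+\ii c-\tfrac12L^2+O(\epsilon^3) \ .
\ee
Here $L=\int fv_1(\veta(t))\,\mathrm{d}t$ and
$Q=\int fv_2(\veta(t))\,\mathrm{d}t$. The number $c=O(\epsilon^2)$ is real, and
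$\vartheta$ is $\Theta-\phi$ reduced to $(-\pi,\pi]$.

For a lower bound it is enough to consider sequences along which the norm of
this expression is $O(\epsilon^2)$. Since $\langle L\rangle=0$, the operator
$L$ is orthogonal to the constants. Therefore $\vartheta$ and $\|L\|_\rho$ are
separately $O(\epsilon^2)$, and $\|L^2\|_\rho=\sqrt3\,\|L\|_\rho^2$ is
negligible. The expression reduces to
$\ii(\vartheta+c+L+Q)+O(\epsilon^3)$. By parity, $L$ is orthogonal to
$\vartheta+c+Q$. The squared norm is thus at least the variance of $Q$, up to
$O(\epsilon^5)$.

As $\rho$ is diagonal in the Fock basis, this variance is at least that of the
diagonal part of $Q$, which is a sum of independent contributions from the
three modes. The mode along $\vn$, with occupation $n$, contributes
$\frac12\nu(\nu+1)\,\Theta\,(a_{\mathrm{ho}}/R)^2(n+1/2)$, whatever the timing
of the pulses. The variance of $n$ is $\bar n(\bar n+1)$, and for $\phi=\pi$ we
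have $|\Theta|\geq\pi-O(\epsilon^2)$. We conclude that
\be \label{eq:nogo}
\liminf_{R\to\infty}\;\Big(\frac{R}{a_{\mathrm{ho}}}\Big)^4(1-F)\;\geq\;
\frac{\pi^2}{16}\,\nu^2(\nu+1)^2\,\bar n(\bar n+1) \ .
\ee
Our sequences escape this bound either by modulating the trap or by tilting its
axes.

\subsection{Anharmonic traps}
\label{subsec:anharmonic}

For dipoles, the mean value property remains useful when the wells are not
harmonic. Take the version of Subsec.~\ref{subsec:dip} in which the pair is
turned. Assume that each well is moved rigidly, with a uniform force
compensating its acceleration, so that the trap is static in the moving frame
\cite{torrontegui}. The wells may have any shape and may differ from each
other. Let $\rho$ be any stationary state of the two atoms. We apply $M$ equal
kicks at arbitrary times. As in randomized product formulas \cite{campbell}, we
draw the directions $\vn_j$ independently, here uniformly on the sphere.

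By independence, the mean of $\ex^{-\ii\phi}U$ over the directions is the
ordered product of the operators $B(\veta(t_j))$, where $B(\veta)$ is the
average of $\exp\{\ii\phi[v(\veta)-1]/M\}$ over the axis $\vn$. Since
$|B|\leq1$ and $\rho$ is stationary, a telescoping sum shows that this product
differs from $1$ by at most $M\|B-1\|_\rho$.

For $|\veta|\leq\kappa$, Eq.~(\ref{eq:legendre}) shows that $v-1$ has zero mean
over $\vn$. Its mean square is
\be
\sum_{l\geq1}\frac{b_l^2\,|\veta|^{2l}}{2l+1}
\leq\frac{3|\veta|^2}{(1-\kappa)^6} \ ,
\ee
where we used $b_l\leq3b_{l-1}$. Hence
$|B-1|\leq3\phi^2|\veta|^2/[2M^2(1-\kappa)^6]$ in this region. Elsewhere
$|B-1|\leq\phi v_*/M$, with $v_*=\sup|v-1|$.

The first expression in Eq.~(\ref{eq:fid}) is affine in $U$, so these estimates
bound the mean infidelity. At least one choice of directions does as well as
the mean, and for that choice
\be \label{eq:anharm}
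1-F\leq\frac{3\phi^2\langle|\veta|^4\rangle^{1/2}}{4M(1-\kappa)^6}
+\frac{\phi\,v_*}{2}\,\mathcal{P}_\kappa^{1/2} \ .
\ee
The convergence is much slower than in Eq.~(\ref{eq:bound}). It shows, however,
that neither anharmonicity nor ignorance of the trap frequencies imposes a
floor beyond the tail term. The area is still $A=\phi$.

\section{Conclusions and outlook}
\label{sec:conclusions}

We have shown that the motional error of a Rydberg gate without blockade can be
cancelled to any order, with no increase of the interaction time. The method
works precisely when no Taylor term of the potential beyond the constant is
nonzero and of one sign, a condition that dipolar and van der Waals forces both
meet in three dimensions. For dipoles, rotations of the wave packet suffice,
and Eq.~(\ref{eq:bound}) bounds the error for every motional state. Static
traps aligned with the pair are limited to $\epsilon^4$ by
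Eq.~(\ref{eq:nogo}), while tilted ones reach $\epsilon^8$.

Several questions remain open. For van der Waals forces our proof beyond order
3 is one of existence, and it does not bound the squeezing required. We do not
know the highest order attainable in a static trap within a fraction of its
period. Finally, a complete error budget, including finite Rabi frequencies and
lattice anharmonicity, is needed to select the best order for a given
apparatus. The four-kick sequence of Eq.~(\ref{eq:lattice}), which only
requires switching two lattice intensities, is the natural first case to study.

\begin{thebibliography}{99}

\bibitem{jaksch}
D.~Jaksch, J.~I.~Cirac, P.~Zoller, S.~L.~Rolston, R.~C\^ot\'e, M.~D.~Lukin,
Phys. Rev. Lett. 85 (2000) 2208.

\bibitem{chew}
Y.~Chew, T.~Tomita, T.~P.~Mahesh, S.~Sugawa, S.~de~L\'es\'eleuc, K.~Ohmori,
Nature Photonics 16 (2022) 724.

\bibitem{cozzini}
M.~Cozzini, T.~Calarco, A.~Recati, P.~Zoller, Fast Rydberg gates without dipole
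blockade via quantum control, Opt. Commun. 264 (2006) 375;
arXiv:quant-ph/0511118.

\bibitem{garcia}
J.~J.~Garc\'{\i}a-Ripoll, P.~Zoller, J.~I.~Cirac,
Phys. Rev. Lett. 91 (2003) 157901.

\bibitem{magro}
V.~Magro, W.~Adamczyk, S.~de~L\'es\'eleuc, Protocols of coherent motion control
for an interaction-driven Rydberg gate, arXiv:2607.23090.

\bibitem{jones}
J.~A.~Jones, Phys. Rev. A 67 (2003) 012317.

\bibitem{cole}
D.~C.~Cole, V.~Buchemmavari, M.~Saffman, An asymmetric and fast Rydberg gate
protocol for entanglement outside of the blockade regime, arXiv:2512.22767.

\bibitem{ni}
K.-K.~Ni, T.~Rosenband, D.~D.~Grimes, Chem. Sci. 9 (2018) 6830.

\bibitem{you}
J.~You, J.~M.~Doyle, Z.~Liu, S.~S.~Yu, A.~Periwal, Control of dipolar dynamics
by geometrical programming, arXiv:2508.11785.

\bibitem{yu}
S.~S.~Yu, A.~Periwal, J.~You, Z.~Liu, Q.~Lyu, Y.~Cho, L.~Anderegg, E.~Chae,
J.~M.~Doyle, High-fidelity entanglement of polar molecules by dynamic geometric
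control, arXiv:2607.13008.

\bibitem{janszky}
J.~Janszky, Y.~Y.~Yushin, Opt. Commun. 59 (1986) 151.

\bibitem{delsarte}
P.~Delsarte, J.~M.~Goethals, J.~J.~Seidel, Geom. Dedicata 6 (1977) 363.

\bibitem{bax}
A.~Bax, N.~M.~Szeverenyi, G.~E.~Maciel, J. Magn. Reson. 52 (1983) 147.

\bibitem{samoson}
A.~Samoson, E.~Lippmaa, A.~Pines, Mol. Phys. 65 (1988) 1013.

\bibitem{torrontegui}
E.~Torrontegui, S.~Ib\'a\~nez, X.~Chen, A.~Ruschhaupt, D.~Gu\'ery-Odelin,
J.~G.~Muga, Phys. Rev. A 83 (2011) 013415.

\bibitem{campbell}
E.~Campbell, Phys. Rev. Lett. 123 (2019) 070503.

\end{thebibliography}

\end{document}
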